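\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pd}{\partial}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Ranks of Dehn fillings of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct one-cusped hyperbolic 3-manifolds for which every Dehn filling lowers the rank of the fundamental group, disproving a conjecture of Shalen. Along the way, we bound the ranks of subgroups of a 3-manifold group by cutting along essential annuli and adding up contributions from the pieces.
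\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} $r(M)$ of a compact, orientable 3-manifold $M$ is the least number of elements that generate $\pi_1M$. When $\pd M$ is empty or connected, a handlebody of a Heegaard splitting carries a generating set, so $r(M)$ is at most the Heegaard genus $g(M)$. The two invariants are known to agree for several classes of hyperbolic manifolds, among them
\begin{itemize}
\item mapping tori of high powers of a pseudo-Anosov map \cite{souto},
\item unions of two handlebodies glued by a high power of a generic pseudo-Anosov map \cite{ns}, and
\item all but finitely many closed arithmetic manifolds of each rank \cite{zev}.
\end{itemize}
They differ for some Seifert fibered spaces and graph manifolds \cite{bz,sw,weid1}, and Li has shown that they can differ for closed hyperbolic manifolds \cite{li2}.

One may still ask which theorems about Heegaard genus remain true for rank. A basic one, due to Moriah and Rubinstein and reproved by Rieck and Sedgwick, concerns Dehn filling. Here and below, a cusped manifold is identified with its compact core.

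\begin{theorem}\cite{mr,rs}\label{MR}
If $N$ is an orientable hyperbolic 3-manifold of finite volume with one cusp, then infinitely many Dehn fillings of $N$ have Heegaard genus $g(N)$.
\end{theorem}

In 2007, Shalen conjectured that the corresponding question for rank has a positive answer \cite[Conjecture 5.1]{shalen}.

\begin{question}\label{quest}
If $N$ is a hyperbolic 3-manifold of finite volume with one cusp, must infinitely many Dehn fillings of $N$ have rank $r(N)$?
\end{question}

He showed that this conjecture, together with a second one about finite covers, implies that closed orientable hyperbolic 3-manifolds of volume at most $1.22$ have rank at most three. The conjecture would follow from the equality of rank and genus, but Li's examples do not refute it. They require an upper bound on rank, whereas a negative answer requires a lower bound on $r(N)$ which fails for almost all fillings of $N$. The structure theory of Biringer and Souto \cite{bs} for manifolds of bounded rank does not apply either, since it assumes a lower bound on injectivity radius. To our knowledge the conjecture has remained open. We show that it fails, and that there need not be even one filling which preserves the rank.

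\begin{theorem}\label{main}
Let $r$ be an odd integer with $r\geq 7$ or an even integer with $r\geq 12$. There are infinitely many orientable hyperbolic 3-manifolds $N$ of finite volume with one cusp such that $r(N)=r$ and
\[ r(N(\sigma))\leq r-1\quad\text{for every slope }\sigma. \]
\end{theorem}

Theorem \ref{MR} has an analogue for boundaries of higher genus: attaching a handlebody by a sufficiently complicated map preserves Heegaard genus \cite[Corollary 1.8]{li1}. In that setting the rank can drop by any amount.

\begin{theorem}\label{second}
For every $m\geq1$ there is a compact, orientable, irreducible, atoroidal 3-manifold $Y$ with connected incompressible boundary such that every closed manifold obtained by attaching a handlebody to $Y$ has rank at most $r(Y)-m$.
\end{theorem}

Our lower bound resembles Zupan's computation of the tunnel numbers and bridge spectra of iterated torus knots \cite{zupan}. He cuts a strongly irreducible surface along essential tori and annuli and adds the Euler characteristics of the parts. A hypothesis on the intersection numbers of adjacent fibers excludes the cheapest possibilities. Our argument concerns generating sets. Folding replaces isotopy, a \emph{weight} on subgroups replaces Euler characteristic, and a nonzero intersection number again forces a piece to contribute more than it otherwise would.

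Several ideas are borrowed. The device of making one generator do two jobs comes from \cite{weid1,sw,li2}, and one of our two pieces is a version of Li's drilled 2-bridge exterior. Folding with a complexity that does not increase goes back to Stallings and to \cite{bf,weid2}. The argument of Section \ref{carrier} adapts the carrier graph method of \cite{souto,ns}, and the related method of Kapovich and Weidmann \cite{kw}, to the presence of a cusp.

Section \ref{pre} collects the results we quote. In Section \ref{sums} we build the manifolds $Y$, and in Section \ref{weights} we bound the ranks of subgroups of $\pi_1Y$. Section \ref{carrier} describes the generating sets of manifolds obtained from $Y$ by a complicated gluing, and Section \ref{fill} deduces the two theorems. The smallest case is written out in Section \ref{example}, and Section \ref{questions} lists some problems that remain.

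\section{Preliminaries}\label{pre}

All 3-manifolds are connected and orientable. A compact irreducible 3-manifold whose boundary is a surface of genus at least two is \emph{atoroidal} if it contains no incompressible torus, or equivalently if its fundamental group contains no $\Z^2$. By Thurston's hyperbolization theorem, the group is then torsion-free and word hyperbolic, so its maximal cyclic subgroups are malnormal.

Fix $t=(3+\sqrt5)/2$, a root of $t^2-3t+1$. Given a group $G$ and a homomorphism $\omega:G\to\Z$, a \emph{cocycle} is a function $\delta:G\to\R$ with $\delta(xy)=\delta(x)+t^{\omega(x)}\delta(y)$. Equivalently, sending $x$ to the map $z\mapsto t^{\omega(x)}z+\delta(x)$ defines an affine action of $G$ on $\R$. Cocycles form a vector space $Z^1(G)$. The zero set of a cocycle is a subgroup, so $\dim Z^1(G)\leq\rank G$. The multiples of $x\mapsto t^{\omega(x)}-1$ are the \emph{principal} cocycles. We will use the identity
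\begin{equation}\label{conj}
\delta(hxh^{-1})=(1-t^{\omega(x)})\,\delta(h)+t^{\omega(h)}\delta(x).
\end{equation}
It shows, for instance, that if $G$ is abelian and $\omega\neq0$, then every cocycle is principal.

Next, let $Y$ be a compact, irreducible, atoroidal 3-manifold, not an $I$-bundle, whose boundary is a connected incompressible surface $Q$ of genus $g\geq4$. Let $C$ be a compression body with $\pd_+C=Q$ and with $\pd_-C$ a torus. Then $\pi_1C=P*F_{g-1}$, where $P=\pi_1(\pd_-C)\cong\Z^2$ and $F_{g-1}$ is free of rank $g-1$. Each Dehn filling $C(\sigma)$ is a handlebody of genus $g$. The following statement combines a theorem of Maher and Schleimer with one of Biringer, Johnson and Minsky.

\begin{theorem}\cite{ms,bjm}\label{generic}
There is a pseudo-Anosov map $\varphi:Q\to Q$, acting trivially on $H_1(Q)$, no nonzero power of which extends over a nontrivial compression body with positive boundary $Q$. Neither invariant lamination of such a map is a projective limit of meridians of any such compression body.
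\end{theorem}

Fix such a map $\varphi$. Let $W$ be either $C$ or one of the handlebodies $C(\sigma)$, and set $M_n=Y\cup_{\varphi^n}W$. Choose Riemannian metrics on $Y$, $W$ and a block $Q\times I$ which agree along the boundaries, the two ends of the block being matched by $\varphi$. Placing $n$ copies of the block between $Y$ and $W$ gives the \emph{model metric} on $M_n$.

\begin{theorem}\cite[Theorem 8.1]{bmns}\label{model}
For all large $n$, the interior of $M_n$ is a hyperbolic manifold $\HH^3/\Gamma_n$ of finite volume. The complement of its cusp (the whole manifold, if $W$ is a handlebody) is bilipschitz to the model, in the natural homotopy class and with constant independent of $n$.
\end{theorem}

The cited theorem of Brock, Minsky, Namazi and Souto applies to gluings of large height and bounded combinatorics. As $\varphi$ is pseudo-Anosov, the heights tend to infinity and the subsurface projections are bounded. The remaining condition, on the compressible side, follows from a bound on the Gromov products in the curve complex between a $\varphi$-orbit and the meridians of $W$. That bound holds by Theorem \ref{generic} and \cite{klar}. The model in \cite{bmns} follows a Teichm\"uller geodesic, which here stays within a bounded distance of the axis of $\varphi$.

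We also need the tameness theorem, combined with the covering theorem.

\begin{theorem}\cite{agol,cg,canary}\label{cover}
Let $M$ be a hyperbolic 3-manifold of infinite volume with finitely generated fundamental group, and let $H\leq\pi_1M$ be a finitely generated subgroup without parabolics. Then either $H$ is convex cocompact, or an end of $\HH^3/H$ finitely covers an end of the complement of the cusps of $M$.
\end{theorem}

These results will be used in the following form.

\begin{lemma}\label{limit}
For infinitely many $n$, let $z_n\in\HH^3$ project to within a bounded distance of the complement of the cusp of $M_n$, and let $a_{1,n},\dots,a_{j,n}\in\Gamma_n$ move $z_n$ a bounded distance. After passing to a subsequence, there are $V\in\{Y,Q\times I,W\}$, elements $a_1,\dots,a_j\in\pi_1V$, and homomorphisms $\rho_n:\pi_1V\to\Gamma_n$ with $\rho_n(a_i)=a_{i,n}$. Up to conjugacy, $\rho_n$ is induced by the inclusion of $Y$, of a block, or of $W$. Moreover, $H=\gen{a_1,\dots,a_j}$ satisfies one of the following:
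\begin{enumerate}
\item $V=C$, and $H$ meets a conjugate of $P$ nontrivially.
\item $H$ contains a finite index subgroup of a conjugate of the image of $\pi_1Q$ in $\pi_1V$.
\item Each $\rho_n$ is injective on $H$, and the convex hull of the orbit $\rho_n(H)z_n$ lies within a distance of that orbit which is independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{model}, the injectivity radius of $M_n$ is uniformly bounded below outside the cusp. Conjugate so that $z_n$ is a fixed point $z$, and pass to a geometric limit $M_\infty=\HH^3/\Gamma_\infty$. The bilipschitz maps converge on a subsequence. Hence $M_\infty$ is bilipschitz to a model on $Y\cup(Q\times[0,\infty))$, on $Q\times\R$, or on $W\cup(Q\times[0,\infty))$, once a rank two cusp is removed in the last case when $W=C$. Thus $\Gamma_\infty=\pi_1V$, the volume is infinite, and the only parabolics are conjugates of elements of $P$ when $V=C$.

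The inclusions induce maps $\rho_n$ with $\rho_n(a)\to a$ for each $a\in\Gamma_\infty$. On a subsequence, $a_{i,n}$ converges to some $a_i\in\Gamma_\infty$. The bound on injectivity radius then gives $a_{i,n}=\rho_n(a_i)$ for large $n$. If (1) and (2) fail, then $H$ is convex cocompact by Theorem \ref{cover}. Convex cocompact groups are stable \cite{marden}: the orbit maps of all nearby representations are quasi-isometric embeddings with uniform constants. This gives (3).
\end{proof}

\section{Annulus sums}\label{sums}

A \emph{piece} is a compact, irreducible, atoroidal 3-manifold $Z$ whose boundary is an incompressible surface of genus two, together with a nonseparating annulus $A\subset\pd Z$ and a homomorphism $\omega:\pi_1Z\to\Z$ taking the value $1$ on the oriented core $\mu$ of $A$. The subgroup $\gen{\mu}$ is maximal cyclic, hence malnormal. We write $R$ for the twice-holed torus $\overline{\pd Z\setminus A}$. Two pieces will be needed.

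The first is the orientable $I$-bundle $E$ over the closed surface $\Sigma=T^2\#\R P^2$. Its boundary $S$ is the orientation cover of $\Sigma$, with covering involution $\tau$. Lifting a basis of the torus summand gives a basis $\alpha,\beta,\tau\alpha,\tau\beta$ of $H_1(S)$ with $\alpha\cdot\beta=1$ and $\tau\alpha\cdot\tau\beta=-1$. Let $\mu$ be a simple closed curve in the primitive class $\alpha+\tau\beta$. Then
\begin{equation}\label{inter}
\mu\cdot\tau\mu=2.
\end{equation}
With $A$ a neighborhood of $\mu$, and with $\omega(\alpha)=1$ and $\omega(\beta)=0$, the manifold $E$ is a piece.

For the second, recall that the exterior $U$ of a trivial 2-string tangle is a handlebody of genus two, bounded by a four-holed sphere and two annuli. The exterior of a 2-bridge link is obtained from $U$ by attaching a 2-handle along a curve which cuts the four-holed sphere into two pairs of pants. Let $(U_+,c_+)$ describe the figure-eight knot in this way, and let $(U_-,c_-)$ describe the Whitehead link. Call the pairs of pants $D_\pm$ and $D'_\pm$. Each of $D_+$ and $D'_+$ meets both annuli of $U_+$, while each of $D_-$ and $D'_-$ contains both ends of one annulus of $U_-$.

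Define $X=U_+\cup_DU_-$ by identifying $D_+$ and $D_-$ to a surface $D$, so that $c_+$ and $c_-$ become a single curve $c$. Three of the four annuli join to form an annulus $A$ with both ends on $D'_+$. The fourth, $A'$, has both ends on $D'_-$. Thus $c$ cuts $\pd X$ into the one-holed tori $D'_+\cup A$ and $D'_-\cup A'$.

Killing $c$ maps $\pi_1X$ onto an amalgam $\Pi=\Pi_+*_{\gen{x}}\Pi_-$ of the two link groups along a meridian $x$. These groups have the 2-bridge presentations
\begin{align*}
\Pi_+&=\gen{x,y\mid wx=yw}, & w&=xy^{-1}x^{-1}y,\\
\Pi_-&=\gen{x,v\mid w'x=xw'}, & w'&=vxv^{-1}x^{-1}v^{-1}xv.
\end{align*}
Define $\omega$ on $\Pi$, and so on $\pi_1X$, by $\omega(x)=\omega(y)=1$ and $\omega(v)=0$.

\begin{lemma}\label{X}
The manifold $X$ is a piece. For any base point on $\pd A$:
\begin{enumerate}
\item There is $\gamma\in\pi_1X$ such that $\pi_1X$ is generated by $\pi_1R$ and $\gamma\mu\gamma^{-1}$.
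\item We have $\dim Z^1(\pi_1X)\geq3$.
\item Some nonzero cocycle on $\pi_1X$ vanishes on $\pi_1(\pd X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $D\cup D'_-$ carries $\pi_1U_-$. So for any base point in $D'_+$, the group $\pi_1X$ is generated by $\pi_1U_+$ and $\pi_1R$. For a base point on $\pd A$, the group $\pi_1U_+$ is generated by $\mu\in\pi_1R$ and a meridian of the other string. Both annuli of $U_+$ lie in $A$, so this meridian, suitably oriented, is conjugate to $\mu$ in $\pi_1X$. This proves (1).

Let $x$ act on $\R$ by $z\mapsto tz$. If $y$ acts by $z\mapsto tz+b$, then $w$ is translation by $(t^{-1}-1)b$, and the relation of $\Pi_+$ reduces to $(t^2-3t+1)b=0$. If $v$ acts by $z\mapsto z+b'$, then $w'$ acts as $x$ does, so the relation of $\Pi_-$ holds. Thus $b$ and $b'$ may be chosen freely. Together with the principal cocycles, this proves (2).

Let $\delta$ be the nonprincipal cocycle given by $b=1$ and $b'=0$, and place the base point on $c$. Each of the two one-holed tori in $\pd X$ has abelian image in $\Pi$. On the image of $D'_+\cup A$, the cocycle $\delta$ agrees with a principal cocycle $\delta_0$. The image of $D'_-\cup A'$ is a peripheral subgroup of the component of the Whitehead link with meridian $v$. Here $\delta$ vanishes. So do $\omega$ and $\delta_0$, because the linking number is zero. Hence $\delta-\delta_0$ satisfies (3).

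It remains to see that $X$ is a piece. No boundary curve of $D$ is trivial in $U_\pm$, since $\Pi_\pm$ is not free. So $D$ is incompressible and $X$ is irreducible. Suppose that $X$ contains an incompressible torus, and isotope it to meet $D$ minimally. It cannot lie in a handlebody, so it meets $U_+$ in annuli whose boundary curves are parallel in $D$ to components of $\pd D$. The three components of $\pd D$ represent primitive, pairwise independent classes in $H_1(U_+)$. Thus the two ends of such an annulus cobound an annulus in $D$. The union of the two annuli is a torus in $U_+$ which lies in no ball, so it bounds a solid torus. By primitivity the annuli are longitudinal in this solid torus. They are therefore parallel, contrary to minimality.

Finally, if $\pd X$ were compressible, then the irreducible, atoroidal manifold $X$ would be a handlebody of genus two. This contradicts (2).
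\end{proof}

Fix integers $m\geq1$ and $k\geq2m$. Let $Z_1,\dots,Z_k$ be copies of $X$, and let $Z_{k+1},\dots,Z_{k+m}$ be copies of $E$. Define $Y=Y_{m,k}$ by gluing the annuli $A_i\subset\pd Z_i$, in this cyclic order and with their cores coherently oriented, to disjoint longitudinal annuli on a solid torus $J$. The boundary $Q$ of $Y$ is a cyclic chain of the surfaces $R_i$, joined by annuli, so it has genus
\[ g=k+m+1. \]
The group $G=\pi_1Y$ is the product of the groups $G_i=\pi_1Z_i$, amalgamated over the common subgroup $\gen{\mu}$. The maps $\omega$ combine to give $\omega:G\to\Z$. Let $\mathcal T$ be the Bass--Serre tree, whose vertices are the cosets of $\gen{\mu}$ and of the $G_i$.

\begin{lemma}\label{Y}
The manifold $Y$ is irreducible and atoroidal, it is not an $I$-bundle, and $Q$ is incompressible.
\end{lemma}

\begin{proof}
Irreducibility holds because the $A_i$ are incompressible. By malnormality, the fixed set in $\mathcal T$ of a nontrivial element is bounded. So an abelian subgroup of $G$ either fixes a vertex or acts freely, and in both cases it is cyclic. The groups $G_i$ are noncyclic and freely indecomposable, and they share a nontrivial element. Hence $G$ is freely indecomposable and $Q$ is incompressible. Finally, $G$ contains a closed surface group of infinite index, so it is not a surface group.
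\end{proof}

Choose a meridian disk of $J$ meeting each $A_i$ in an arc from $z_i$ to $z_i'$, where the points $z_1,z_1',z_2,z_2',\dots$ occur in cyclic order. We use this disk as a base point. Let $\Delta_i=\pi_1(R_i,z_i)\leq G_i$, and let $\lambda_i\in G_i$ be the class of a path in $R_i$ from $z_i$ to $z_i'$. Then $\pi_1(\pd Z_i)=\gen{\Delta_i,\lambda_i}$. Set $u_i=\lambda_1\cdots\lambda_{i-1}$. The subgroup $\pi_1Q=\pi_1(Q,z_1)$ is generated by
\[ u_i\Delta_iu_i^{-1}\quad(1\leq i\leq k+m)\qquad\text{and}\qquad u_{k+m+1}. \]

\begin{lemma}\label{upper}
The group $G$ is generated by $\pi_1Q$ together with $k$ further elements.
\end{lemma}

\begin{proof}
For $i\leq k$, let $\gamma_i\in G_i$ be given by Lemma \ref{X}. For $j\leq m$, choose $\theta_j\in G_{k+j}$ outside the index two subgroup $\pi_1(\pd Z_{k+j})$. Let $H$ be generated by $\pi_1Q$ and the elements
\[ s_j=\gamma_ju_{k+j}^{-1},\qquad s_{m+j}=\gamma_{m+j}\theta_j^{-1}\qquad(1\leq j\leq m), \]
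together with $s_i=\gamma_i$ for $2m<i\leq k$. We make repeated use of the following observation.

\smallskip
$(*)$ \emph{If $l\leq k$ and $\gamma_i\mu\gamma_i^{-1}\in H$ for all $i\leq l$, then $G_i\leq H$ for all $i\leq l$.}
\smallskip

Indeed, if $G_1,\dots,G_{i-1}\leq H$, then $u_i\in H$. Hence $\Delta_i\leq H$, and $G_i\leq H$ by Lemma \ref{X}.

For $j\leq m$, conjugating $u_{k+j}\mu u_{k+j}^{-1}\in\pi_1Q$ by $s_j$ gives $\gamma_j\mu\gamma_j^{-1}\in H$. By $(*)$ we have $\gamma_j\in H$, and so $u_{k+j}\in H$. Since $u_{k+m+1}\in H$ as well, $H$ contains $\Delta_{k+j}$ and $\lambda_{k+j}$. It therefore contains $\pi_1(\pd Z_{k+j})$, which is normal in $G_{k+j}$. In particular $\theta_j\mu\theta_j^{-1}\in H$, and conjugating by $s_{m+j}$ gives $\gamma_{m+j}\mu\gamma_{m+j}^{-1}\in H$. Now $(*)$ applies with $l=k$. It follows that each $\theta_j$ lies in $H$, so $H=G$.
\end{proof}

\begin{lemma}\label{lower}
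Let $M$ be obtained by attaching a handlebody to $Y$, and suppose that $\omega$ vanishes on its meridians. Then $\pi_1M$ is not generated by the image of $\pi_1Q$ together with fewer than $k$ elements.
\end{lemma}

\begin{proof}
For each $i\leq k$, extend the cocycle on $G_i$ from Lemma \ref{X}(3) by zero on the other factors. This gives $k$ independent cocycles on $G$ which vanish on $\pi_1Q$. The meridians act trivially in the associated affine actions, so the cocycles descend to $\pi_1M$. Given fewer than $k$ elements, some nonzero linear combination vanishes on all of them.
\end{proof}

\section{The rank of subgroups of an annulus sum}\label{weights}

We now show that a subgroup of $G$ which virtually contains $\pi_1Q$ needs two generators for each piece. Call an element \emph{annular} if it is conjugate to a nonzero power of $\mu$. A \emph{weight} on a piece $Z$ is an integer-valued function $d$ on the finitely generated subgroups of $\pi_1Z$, invariant under conjugation, with the following properties:
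\begin{enumerate}
\item[(W1)] The trivial group has weight $-1$, infinite cyclic groups have weight $0$, and all nontrivial groups have nonnegative weight.
\item[(W2)] $d(\gen{B,B'})\leq d(B)+d(B')+1$.
\item[(W3)] If $B\cap B'$ contains an annular element, then $d(\gen{B,B'})\leq d(B)+d(B')$.
\item[(W4)] If $B\cap hBh^{-1}$ contains an annular element, then $d(\gen{B,h})\leq d(B)$.
\end{enumerate}
On subgroups of $\gen{\mu}$, the values prescribed by (W1) satisfy all four conditions. So a choice of weight on each $Z_i$ gives, by conjugation, a weight on each vertex stabilizer of $\mathcal T$.

\begin{lemma}\label{fold}
Fix a weight on each piece. Let $H\leq G$ be finitely generated, and let $v_1,\dots,v_l$, where $l\geq1$, be vertices of $\mathcal T$ in distinct $H$-orbits whose stabilizers $H_{v_i}$ are nontrivial. Then these stabilizers are finitely generated, and
\[ \rank H\geq1+\sum_{i=1}^l d(H_{v_i}). \]
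\end{lemma}

\begin{proof}
We consider connected graphs $\Lambda$ on which $H$ acts with finite quotient and finitely generated vertex stabilizers. Each comes with an equivariant map $f:\Lambda\to\mathcal T$ which takes edges to edges and whose image contains every $v_i$. The stabilizer $H_y$ of a vertex $y$ is weighed as a subgroup of the stabilizer of $f(y)$. An edge is \emph{free} if its stabilizer is trivial. The \emph{cost} of $\Lambda$ is the number of orbits of free edges plus the sum of $d(H_y)$ over the orbits of vertices. A subdivided Cayley graph for a minimal generating set can be mapped to $\mathcal T$ in this way, and it has cost $\rank H-1$.

Suppose that distinct edges $e$ and $e'$ run from a vertex $z$ to vertices $y$ and $y'$, and that $f(e)=f(e')$. Identify $he$ with $he'$ for every $h\in H$. The ends of an edge of $\mathcal T$ lie in different $G$-orbits, so this leaves $H_z$ unchanged. We claim that it does not increase the cost. Note that $H_e$ and $H_{e'}$ lie in the stabilizer of $f(e)$, an infinite cyclic group whose nontrivial elements are annular.

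\smallskip
\noindent\textbf{Case 1}: $e'=he$ for some $h\in H$. The new stabilizers of $e$ and $y$ are $\gen{H_e,h}$ and $\gen{H_y,h}$. If $e$ was free, one free orbit disappears, and the weight of $y$ rises by at most one by (W2). Otherwise $h$ commutes with $H_e\neq1$, so $H_e\leq H_y\cap hH_yh^{-1}$ and (W4) applies.

\smallskip
\noindent\textbf{Case 2}: $e$ and $e'$ lie in different orbits. If $y'=hy$ for some $h$, the new stabilizer of $y$ is $\gen{H_y,h}$. If not, two orbits of vertices merge into one with stabilizer $\gen{H_y,H_{y'}}$. When $e$ or $e'$ is free, the number of free orbits falls by one and (W2) applies. When neither is free, $H_e\cap H_{e'}$ is a nontrivial subgroup of $H_y\cap H_{y'}$, and (W4) or (W3) applies.

\smallskip
Case 2 reduces the number of orbits of edges, and Case 1 strictly enlarges a subgroup of an infinite cyclic group. So after finitely many steps $f$ is locally injective. Then $\Lambda$ is an invariant subtree of $\mathcal T$ containing every $v_i$, and its cost is at most $\rank H-1$.

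The only negative terms in the cost come from vertices with trivial stabilizer. Choose a spanning tree of $\Lambda/H$, and assign to each such vertex the first edge of the path from it to the image of $v_1$. These edges are free and distinct. Hence the cost is at least $\sum d(H_{v_i})$.
\end{proof}

\begin{lemma}\label{wX}
The function $d(B)=\dim Z^1(B)-1$ is a weight on $X$. It satisfies $d(\pi_1X)\geq2$, and $d(B)\geq-\chi(B)$ for every $B$.
\end{lemma}

\begin{proof}
Let $h^i$ be the dimension of the $i$-th cohomology of $B$ with coefficients in $\R$, twisted by $t^\omega$. By the compact core theorem, $B$ is the fundamental group of a finite aspherical 2-complex, and $\chi(B)\leq0$ if $B\neq1$. Hence $d(B)=h^1-h^0=h^2-\chi(B)\geq-\chi(B)$, and (W1) follows.

Restriction embeds $Z^1(\gen{B,B'})$ in $Z^1(B)\oplus Z^1(B')$, which gives (W2). In the situation of (W3), the two restrictions must agree on an annular element. This is a nontrivial linear condition, because nonzero principal cocycles do not vanish there. In the situation of (W4), equation (\ref{conj}) determines $\delta(h)$ from the restriction of $\delta$ to $B$. Finally, $d(\pi_1X)\geq2$ by Lemma \ref{X}.
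\end{proof}

The same formula would give $\pi_1E$ weight one, which is too little. The intersection number (\ref{inter}) allows us to do better.

\begin{lemma}\label{surface}
Let $B\leq\pi_1\Sigma$ have rank two, and suppose that $B\cap hBh^{-1}$ contains an annular element. Then $\gen{B,h}$ has rank two.
\end{lemma}

\begin{proof}
After conjugation, $B$ contains $\mu^n$ and $h^{-1}\mu^nh$ for some $n\neq0$. Suppose that $\gen{B,h}$ has rank three. If it were free, it would equal $B*\gen{h}$, and $B\cap hBh^{-1}$ would be trivial. So it has finite index. A subgroup of index $j$ has rank $j+2$, and hence $\gen{B,h}=\pi_1\Sigma$. It follows that $H_1(B;\Z_2)$ injects into $H_1(\Sigma;\Z_2)\cong\Z_2^3$.

Let $V=H_1(S;\Q)$, which has dimension four. Conjugation by an element outside $\pi_1S$ acts on $V$ as $\tau$. By (\ref{inter}), the classes $\mu$ and $\tau\mu$ are independent.

Suppose first that $B\leq\pi_1S$. Then $h\notin\pi_1S$, and $\pi_1S$ is generated by $B$, $hBh^{-1}$ and $h^2$. The span of $B$ in $V$ contains $\mu$ and $\tau\mu$, so it is a $\tau$-invariant plane. This gives $\dim V\leq3$, a contradiction.

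We may therefore choose $b\in B\setminus\pi_1S$. Replacing $h$ by $hb$ if necessary, assume that $h\in\pi_1S$. The group $B^+=B\cap\pi_1S$ is free of rank three, its span in $V$ is $\tau$-invariant, and $\pi_1S=\gen{B^+,h,bhb^{-1}}$. Hence $h$ does not lie in the span of $B^+$.

Give $\Sigma$ a hyperbolic metric. Let $\Sigma_B$ and $S_B$ be the convex cores of the covers corresponding to $B$ and $B^+$, and write $\tau$ also for the covering involution of $S_B\to\Sigma_B$. The axes of $\mu$ and $h^{-1}\mu h$ project to closed geodesics $u$ and $u'$ in $S_B$. These are components of the preimage of the simple geodesic $\mu\subset S$, so they are simple, and equal or disjoint. If they were equal, then $h$ would lie in $\gen{\mu}B^+$, and so in the span of $B^+$. Thus they are disjoint and not homotopic. Each maps to a nonzero multiple of $\mu$ in $V$. In particular,
\begin{equation}\label{indep}
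\tau u\neq\pm u\quad\text{and}\quad\tau u'\neq\pm u'\quad\text{in }H_1(S_B;\Q).
\end{equation}
The surface $\Sigma_B$ is nonorientable, with nonempty boundary and Euler characteristic $-1$. This leaves two cases.

\smallskip
\noindent\textbf{Case 1}: $\Sigma_B$ is a one-holed Klein bottle. Then $S_B$ is a twice-holed torus, and the class $p$ of a boundary curve satisfies $\tau p=p$. A separating curve has class $0$ or $\pm p$, so $u$ and $u'$ are nonseparating by (\ref{indep}). They therefore cut $S_B$ into two pairs of pants, and $p=\pm u\pm u'$. The image of $p$ in $V$ is a $\tau$-invariant multiple of $\mu$, so it is zero.

Now $B$ has a basis $x,y$ of orientation-reversing elements with $\pd\Sigma_B=x^2y^2$. It follows that $xy$ is a torsion class in $H_1(\Sigma;\Z)\cong\Z^2\oplus\Z_2$. The nonzero torsion class reverses orientation, and $xy$ does not. So $xy$ is null-homologous, contradicting the injectivity on $H_1(B;\Z_2)$.

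\smallskip
\noindent\textbf{Case 2}: $\Sigma_B$ is a twice-holed projective plane. Then $S_B$ is a four-holed sphere, and $\tau$ permutes the holes by a double transposition. This preserves each of the three partitions of the holes into pairs, so $\tau$ preserves the class of every nonperipheral simple curve up to sign. By (\ref{indep}), $u$ and $u'$ are boundary curves. They are not exchanged by $\tau$, since $\mu$ and $\tau\mu$ are independent. So they project homeomorphically to the two components of $\pd\Sigma_B$.

Give $u$ and $u'$ the boundary orientation, and let $i\mu$ and $j\mu$ be their images in $V$. The relation $u+u'-\tau u-\tau u'=0$ gives $(i+j)(\mu-\tau\mu)=0$, so $j=-i$. Thus the elements $\mu^i$ and $h^{-1}\mu^ih$ of $B$ represent the two components of $\pd\Sigma_B$. The HNN extension of $B$ which conjugates one to the other is the fundamental group of the surface obtained by gluing these components together. That surface is closed with Euler characteristic $-1$, so it is homeomorphic to $\Sigma$.

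The HNN extension maps onto $\gen{B,h}=\pi_1\Sigma$. Surface groups are Hopfian, so this map is an isomorphism, and it is induced by a homeomorphism. Hence $\mu^i$ is represented by a two-sided simple curve in $\Sigma$. The two lifts of this curve to $S$ are disjoint, which contradicts (\ref{inter}).
\end{proof}

\begin{lemma}\label{wE}
The function $d(B)=\min\{2,\rank B-1\}$ is a weight on $E$. It equals $2$ if $B=\pi_1E$ or if $\chi(B)\leq-2$.
\end{lemma}

\begin{proof}
Properties (W1) and (W2) and the last sentence are immediate. Property (W4) is trivial if $d(B)=2$. It follows from Lemma \ref{surface} if $d(B)=1$, and from the malnormality of $\gen{\mu}$ if $d(B)=0$. Property (W3) is trivial if $d(B)+d(B')\geq2$. Otherwise one of the two groups, say $B'=\gen{h}$, is cyclic. Then $h$ commutes with the common annular element, and (W4) applies.
\end{proof}

\begin{lemma}\label{large}
Let $Z$ be a piece, and let $B\leq\pi_1Z$ be a finitely generated subgroup containing a finite index subgroup of $\pi_1R$. Then $B=\pi_1Z$ or $\chi(B)\leq-2$.
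\end{lemma}

\begin{proof}
The boundary of the cover $Z_B$ corresponding to $B$ contains a finite cover $\tilde R$ of $R$. By the relative core theorem \cite{mcc}, there is a compact submanifold $K\subset Z_B$, whose inclusion is an isomorphism on $\pi_1$, such that $K\cap\pd Z_B=\tilde R$. After filling in balls, we may assume that $K$ is irreducible. Then $\chi(B)=\chi(\pd K)/2$. No component of $\overline{\pd K\setminus\tilde R}$ is a sphere or a disk. None is a torus, as $B$ is not cyclic and contains no $\Z^2$.

Suppose that $\chi(B)\geq-1$. Since $\chi(R)=-2$, the map $\tilde R\to R$ is a homeomorphism, and the rest of $\pd K$ is a single annulus. It projects to a singular annulus in $Z$ joining the two components of $\pd A$. As $\gen{\mu}$ is malnormal and $Z$ is aspherical, this singular annulus is homotopic into $A$ relative to its boundary. So the projection $K\to Z$ is homotopic to a map of pairs $(K,\pd K)\to(Z,\pd Z)$ of degree $\pm1$. Such a map is surjective on $\pi_1$, and hence $B=\pi_1Z$.
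\end{proof}

\begin{theorem}\label{subgroup}
If $H\leq\pi_1Y_{m,k}$ contains a finite index subgroup of $\pi_1Q$, then $\rank H\geq2k+2m+1=g+k+m$.
\end{theorem}

\begin{proof}
We may assume that $H$ is finitely generated. Use the weights of Lemmas \ref{wX} and \ref{wE}, and apply Lemma \ref{fold} to the $k+m$ vertices $u_iG_i$. The stabilizer in $H$ of the $i$-th vertex contains a finite index subgroup of $u_i\Delta_iu_i^{-1}$. By Lemma \ref{large}, it has weight at least two.
\end{proof}

\section{Carrier trees}\label{carrier}

We return to the manifolds $M_n=Y\cup_{\varphi^n}W$ of Section \ref{pre}, where $W$ is $C$ or a fixed filling of $C$. Roughly, the next lemma says that a small generating set either contains a peripheral element or generates most of $\pi_1Q$ from one side.

\begin{lemma}\label{tri}
Suppose that $r(M_n)\leq s$ for infinitely many $n$. Then at least one of the following holds:
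\begin{enumerate}
\item $W=C$, and there is a slope $\sigma$ such that $r(M_n(\sigma))\leq s-1$ for infinitely many $n$.
\item Some subgroup of $\pi_1Y$ of rank at most $s$ contains a finite index subgroup of $\pi_1Q$.
\item $W$ is a handlebody, and some $\pi_1M_n$ is generated by the image of $\pi_1Q$ together with at most $s-g$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that all three conclusions fail. Let $F$ be free of rank $s$, and choose epimorphisms $\psi_n:F\to\Gamma_n$. We pass to subsequences freely, and ``bounded'' means bounded independently of $n$.

\smallskip
\noindent\textbf{Step 1}: Peripheral generators. If $W=C$, let $l$ be the largest number of elements in a basis of $F$ which $\psi_n$ maps into conjugates of $P$. If $W$ is a handlebody, let $l=0$. We may assume that $l$ is constant. After precomposing with automorphisms, we may also assume that it is realized by fixed basis elements $x_1,\dots,x_l$. Let $\psi_n(x_i)$ be conjugate to $p_{i,n}\in P$.

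If some sequence $(p_{i,n})$ takes one value infinitely often, then a filling which kills that value gives (1). So each sequence leaves every finite subset of $P$. For a parabolic $p$, let $O(p)$ be the horoball of points that $p$ moves a distance at most one. By Theorem \ref{model}, the boundary of the cusp has bounded geometry. Hence $O(p_{i,n})$ projects into the cusp at a depth which tends to infinity.

\smallskip
\noindent\textbf{Step 2}: Short trees. A \emph{carrier tree} is a tree $T$ on which $F$ acts with finite quotient and trivial edge stabilizers, and whose nontrivial vertex stabilizers are exactly the conjugates of the $\gen{x_i}$. It comes with a $\psi_n$-equivariant assignment of a subset of $\HH^3$ to each vertex. A \emph{special} vertex, with stabilizer $\gen{x}\neq1$, is assigned $O(\psi_n(x))$. Every other vertex is assigned a point. The length $\ell(e)$ of an edge is the distance between the sets at its ends, and the length of $T$ is the sum of $\ell(e)$ over the orbits of edges.

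For each $n$, choose a carrier tree whose length is within $1$ of the infimum. Removing nonspecial vertices of valence one or two does not increase length, so we may assume that $T/F$ has a bounded number of edges. We may then assume that $T/F$ is a fixed graph, each edge of which is either \emph{short}, with bounded length, or \emph{long}, with length tending to infinity.

A \emph{cluster} is a component of the union of the vertices and short edges of $T$. Collapsing the clusters shows that $F$ is the free product of a free group with the stabilizers of suitable representatives of their orbits. Note that an end of a long edge may be moved, equivariantly, to any other vertex of its cluster. The result is again a carrier tree.

\smallskip
\noindent\textbf{Step 3}: The clusters. For a cluster $v$, let $F_v$ be its stabilizer and let $K_v$ be the closed convex hull of the union of its vertex sets. We claim that $K_v$ lies within a bounded distance $c$ of that union.

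Suppose first that $v$ contains a special vertex. Every vertex set of $v$ then lies within a bounded distance of the horoball of a special vertex of $v$. By Step 1, for large $n$ the whole cluster lies in one component of the preimage of the cusp. So $\psi_n(F_v)$ lies in a conjugate of $P$, and has cyclic image in every filling. As $F_v$ is a free factor and (1) fails, $F_v$ is cyclic. Thus $v$ has exactly one special vertex, and $K_v$ lies within a bounded distance of its horoball.

Now suppose that $v$ has no special vertex. If $F_v$ is trivial, then $K_v$ has bounded diameter. Otherwise, let $z_n$ be a vertex point of $v$. There is a basis of $F_v$ whose images move $z_n$ a bounded distance, and all vertex points of $v$ lie within a bounded distance of the orbit $\psi_n(F_v)z_n$.

Any basis of $F_v$, together with conjugates of $x_1,\dots,x_l$, extends to a basis of $F$. So when $W=C$, the maximality of $l$ shows that no element of any basis of $F_v$ maps into a conjugate of $P$. In particular, the depth of $z_n$ in the cusp is bounded. Lemma \ref{limit} now factors $\psi_n|_{F_v}$ as an epimorphism $F_v\to H\leq\pi_1V$ followed by $\rho_n$.

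If $V=C$ and $H$ meets a conjugate of $P$ nontrivially, then the intersection is a free factor of $H$ by Kurosh's theorem. By Grushko's theorem, some element of a basis of $F_v$ maps into it, which we have just excluded. Suppose next that $H$ contains a finite index subgroup of a conjugate of the image of $\pi_1Q$. If $V$ is $Y$ or $Q\times I$, we obtain (2). If $V=W$, then $H$ has finite index in $\pi_1W$, so $W$ is a handlebody by the previous case. Then $\rank F_v\geq\rank H\geq g$, and we obtain (3). Hence the third alternative of Lemma \ref{limit} holds. This proves the claim, and it shows that $\psi_n(F_v)\cong H$ has cohomological dimension at most two and contains no $\Z^2$.

\smallskip
\noindent\textbf{Step 4}: Long edges diverge. For a long edge $e$ from $v$ to $w$, let $\alpha_e$ be the shortest segment from $K_v$ to $K_w$. We could move the ends of $e$ to vertices whose sets lie within $c$ of the ends of $\alpha_e$. Since $T$ is nearly shortest, this gives
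\[ \ell(e)-2c-1\leq|\alpha_e|\leq\ell(e). \]
In particular $|\alpha_e|\to\infty$. There is a universal constant $\epsilon$ with the following property: if two planes in $\HH^3$ have a common perpendicular of length at least one, then every geodesic segment meeting both planes passes within $\epsilon$ of each end of the perpendicular. Fix a large number $L$, take $n$ so large that every $|\alpha_e|$ exceeds $2L$, and let $q_e$ be the point of $\alpha_e$ at distance $L$ from $K_v$.

Let $F^*$ be the quotient of $F$ obtained by replacing each free factor $F_v$ with $\psi_n(F_v)$, and let $T^*$ be the Bass--Serre tree of the resulting decomposition. This tree is a quotient of the tree obtained by collapsing the clusters. The map $\psi_n$ factors through $F^*$, and the objects $K_v$, $\alpha_e$ and $q_e$ are defined for the vertices and oriented edges of $T^*$. We claim that if $L$ is large enough, independently of $n$, then distinct edges $e$ and $e'$ leaving a vertex $v$ of $T^*$ satisfy
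\begin{equation}\label{far}
\operatorname{dist}(q_e,q_{e'})>4\epsilon.
\end{equation}

Suppose first that $e'=he$ with $1\neq h\in\psi_n(F_v)$. If $h$ is parabolic, then $K_v$ contains $O(h)$. If $h$ is loxodromic, then $K_v$ contains its axis, and its translation length is uniformly bounded below by Theorem \ref{model}. In either case, the distance that $h$ moves $q_e$ tends to infinity with $L$, uniformly in $n$.

Otherwise, lift $e$ and $e'$ to long edges leaving one cluster of $T$. As oriented edges, they lie in different $F$-orbits. Suppose that (\ref{far}) fails. Move the ends of both edges as above, subdivide $e$ by a new vertex placed at $q_e$, and move the initial end of $e'$ to that vertex, doing all of this equivariantly. The result is a carrier tree, since the first part of $e$ may be regarded as belonging to the cluster. If $e$ and $e'$ lie in different orbits as unoriented edges, their contribution to the length is now at most
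\[ (|\alpha_e|+2c)+(4\epsilon+|\alpha_{e'}|-L+c). \]
If $e'$ is a translate of the reverse of $e$, the contribution of their common orbit is now at most $(L+c)+(|\alpha_e|-2L+4\epsilon)$. In both cases the length has fallen by at least $L-4\epsilon-3c$. This is impossible once $L>4\epsilon+3c+1$, which proves (\ref{far}).

\smallskip
\noindent\textbf{Step 5}: Ping-pong. Let $\Omega_e$ be the closed half-space bounded by the plane perpendicular to $\alpha_e$ at $q_e$ and containing $K_w$. It is disjoint from $K_v$. Suppose that $z\in\Omega_e\cap\Omega_{e'}$ for distinct edges leaving $v$. The shortest segment from $K_v$ to $z$ meets the planes perpendicular to $\alpha_e$ at its initial point and at $q_e$. So it passes within $\epsilon$ of $q_e$, and its point at distance $L$ from $K_v$ lies within $2\epsilon$ of $q_e$. The same holds for $q_{e'}$, contradicting (\ref{far}). Thus $\Omega_e\cap\Omega_{e'}=\emptyset$.

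Write $\bar e$ for the reverse of $e$. Since $|\alpha_e|>2L$, the complement of $\Omega_{\bar e}$ lies in $\Omega_e$. Hence $\Omega_{e_1}\supset\Omega_{e_2}\supset\cdots$ along any reduced edge path in $T^*$. It follows that distinct vertices of $T^*$ have disjoint sets $K_v$. So an element of the kernel of $F^*\to\Gamma_n$ fixes every vertex, and it is trivial because the vertex groups inject.

Therefore $\Gamma_n$ is the free product of a free group with the groups $\psi_n(F_v)$. Being freely indecomposable and not cyclic, it is isomorphic to one of the groups $H$ of Step 3. But $\Gamma_n$ contains $\Z^2$ if $W=C$, and it has cohomological dimension three otherwise. This contradiction completes the proof.
\end{proof}

\section{Analyzing the Dehn fillings of $N_n$}\label{fill}

Let $Y=Y_{m,k}$. The restriction of $\omega$ to $Q$ is primitive, so it is dual to a nonseparating simple closed curve. Identify $\pd_+C$ with $Q$ so that this curve bounds a disk in $C$. Intersection with the disk extends $\omega|_Q$ over $C$ and over every $C(\sigma)$. Let $\varphi$ be given by Theorem \ref{generic}, and define
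\[ N_n=Y\cup_{\varphi^n}C,\qquad\text{so that}\qquad N_n(\sigma)=Y\cup_{\varphi^n}C(\sigma). \]
As $\varphi$ acts trivially on homology, Lemma \ref{lower} applies to every $N_n(\sigma)$.

\begin{theorem}\label{exact}
For all large $n$, the manifold $N_n$ is hyperbolic with one cusp, and $r(N_n)=g+k+1$. For every $n$ and every slope $\sigma$, we have $r(N_n(\sigma))\leq g+k$.
\end{theorem}

\begin{proof}
Hyperbolicity follows from Lemma \ref{Y} and Theorem \ref{model}. By Lemma \ref{upper}, $\pi_1N_n$ is generated by the image of $\pi_1C=P*F_{g-1}$ and $k$ further elements. Hence $r(N_n)\leq g+k+1$. The image of $P$ in any filling is cyclic, so $r(N_n(\sigma))\leq g+k$.

Suppose that $r(N_n)\leq g+k$ for infinitely many $n$, and apply Lemma \ref{tri} with $W=C$ and $s=g+k$. Conclusion (2) contradicts Theorem \ref{subgroup}, since $m\geq1$. Conclusion (3) does not apply. So there is a fixed slope $\sigma$ such that $r(N_n(\sigma))\leq g+k-1$ for infinitely many $n$.

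Apply Lemma \ref{tri} again, now with $W=C(\sigma)$ and $s=g+k-1$. Conclusion (1) does not apply, and (2) is excluded as before. Thus some $\pi_1N_n(\sigma)$ is generated by the image of $\pi_1Q$ and at most $k-1$ elements. This contradicts Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $g+k+1=2k+m+2$. Taking $m=1$ and $k\geq2$ gives every odd $r\geq7$. Taking $m=2$ and $k\geq4$ gives every even $r\geq12$. By Theorem \ref{model} the volume of $N_n$ tends to infinity, so infinitely many of these manifolds are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $Y=Y_{m,2m}$, which has the required properties by Lemma \ref{Y}. Theorem \ref{subgroup} gives $r(Y)\geq g+k+m$. By Lemma \ref{upper}, attaching a handlebody by any map yields a manifold of rank at most $g+k$.
\end{proof}

\section{An example}\label{example}

The smallest case is $m=1$ and $k=2$. Here $Y$ is made from two copies of $X$ and one copy of $E$, and $Q$ has genus four. The group $\pi_1Y$ is generated by $\pi_1Q$ and the two elements
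\[ s_1=\gamma_1(\lambda_1\lambda_2)^{-1},\qquad s_2=\gamma_2\theta_1^{-1}. \]
Each does two jobs. The element $s_1$ yields the group of the first copy of $X$, and after that $\pi_1(\pd E)$. The element $s_2$ then yields the group of the second copy, and after that the rest of $\pi_1E$. On the other hand, Theorem \ref{subgroup} shows that every subgroup of $\pi_1Y$ which virtually contains $\pi_1Q$ has rank at least $1+2+2+2=7$.

The group $\pi_1N_n$ is generated by $s_1$, $s_2$, three loops through the 1-handles of $C$, and a basis of the cusp group $P$. For large $n$, these seven generators are as few as possible. In any filling, the last two may be replaced by the core of the solid torus. Thus
\[ r(N_n)=7,\qquad r(N_n(\sigma))\leq6\quad\text{for all }\sigma. \]
By Theorem \ref{MR}, infinitely many of these fillings nevertheless have Heegaard genus at least seven.

\section{Questions}\label{questions}

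Theorem \ref{main} guarantees a drop of only one, so a weaker form of Shalen's conjecture may survive.

\begin{question}
If $N$ is a one-cusped hyperbolic 3-manifold, must infinitely many fillings of $N$ have rank at least $r(N)-1$?
\end{question}

The application to volume in \cite{shalen} uses only the case below, which our examples do not address.

\begin{question}
If $r(N)\geq4$, must infinitely many fillings of $N$ have rank at least four? What is the least rank for which Question \ref{quest} has a negative answer?
\end{question}

Finally, each $N_n$ contains a closed nonorientable surface, so it does not embed in the 3-sphere.

\begin{question}
Is there a hyperbolic knot in $S^3$ all of whose surgeries have smaller rank than the knot group?
\end{question}

\end{document}
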